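\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{construction}[definition]{Construction}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\def\bA{\mathbb{A}}
\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\trop}{trop}

\title{Rational curves with secants via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

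\begin{document}

\begin{abstract}
Cela and Lian computed the normal and restricted tangent bundles of a general rational curve in $\Bl_{\bP^s}(\bP^r)$ over a field of any characteristic. We give a short proof of their theorems. The normal bundle is described by a single formula, which we verify on one test curve written in partial fractions. The argument is linear algebra with polynomials in one variable. It treats all characteristics together and does not assume the case of projective space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Curves with secants}

We work over an algebraically closed field $\bK$ of any characteristic. Fix integers $d>k\ge0$ and $0\le s\le r-2$, and put
\[
C=\bP^1,\qquad X=\Bl_{\bP^s}(\bP^r),\qquad a=r-s-1,\qquad e=d-k.
\]
Let $\beta\colon X\to\bP^r$ be the blow-down, $E$ its exceptional divisor, and $\pi\colon X\to\bP^a$ the projection from $\bP^s$. A map $f\colon C\to X$ has \emph{degree $(d,k)$} if $\beta\circ f$ has degree $d$ and $f^*E$ has degree $k$. In that case $\pi\circ f$ has degree $e$. Cela and Lian \cite{CL} posed and answered the following question.

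\begin{question}\label{q}
For a general $f$ of degree $(d,k)$, how do the normal bundle $N_{d,k}=N_{C/X}$ and the restricted tangent bundle $T_{d,k}=f^*T_X$ split?
\end{question}

The answer governs how many general points lie on a rational curve with a $k$-secant $\bP^s$ (see \S\ref{sec:interpolation}). Our purpose is to give a simpler proof of it.

\subsection{Splitting types}

Write $z_+=\max(z,0)$. A vector bundle $\cE$ on $\bP^1$ is determined by the function $h(j)=h^0(\cE^\vee(j))$, since $\cO(j)$ occurs in $\cE$ exactly $h(j)-2h(j-1)+h(j-2)$ times. The bundle is \emph{balanced} if the degrees of its summands differ by at most one. We always have $h(j)\ge\chi(\cE^\vee(j))_+$, and $\cE$ is balanced exactly when equality holds for every $j$.

\subsection{Projective spaces}

The characteristic enters our formulas only through the next definition.

\begin{definition}
An integer $m$ is \emph{special} if $m=0$, or if $\charac(\bK)=2$ and $m$ is even and positive. For $r,d\ge1$ and $m\in\bZ$, set
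\[
\phi_{r,d}(m)=\max\Big\{0,\ \ (r-1)(m+1)-2(d-1),\ \ (r-1)\big(\tfrac m2+1\big)-(d-1)\Big\},
\]
where the third entry is omitted unless $m$ is special.
\end{definition}

For a general rational curve of degree $d$ in $\bP^r$, one has $h^0(N_{C/\bP^r}^\vee(d+m))=\phi_{r,d}(m)$. This restates results of Sacchiero \cite{Sac}, Ran \cite{Ran}, Larson--Vogt \cite{LV} and Coskun--Larson--Vogt \cite{CLV24}. The restricted tangent bundle is balanced, by Ramella \cite{Ram} and Larson \cite{Lar}. Both facts are inputs to \cite{CL}. Here they come out as the case $k=0$.

\subsection{Normal bundles}

We will prove the following formula.

\begin{theorem}\label{thm:formula}
For a general $f$ of degree $(d,k)$ and every $m\in\bZ$,
\begin{equation}\label{eq:formula}
h^0\big(N_{d,k}^\vee(e+m)\big)=\max\big\{\phi_{a,e}(m),\ \ \phi_{r,d}(m-k),\ \ \phi_{r,d}(m)-sk\big\}.
\end{equation}
\end{theorem}

This determines $N_{d,k}$ for all $(d,k;r,s)$ and all $\bK$, degenerate curves included. It takes the place of the case-by-case descriptions in \cite[Theorems 5.0.1, 6.1.1, 6.2.1, 6.3.1]{CL}.

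The right side of \eqref{eq:formula} comes from two exact sequences. Let $T_{\rel}=f^*T_{X/\bP^a}$ and $D=f^*E$. The maps $\pi$ and $\beta$ give
\begin{gather}
0\to T_{\rel}\to N_{d,k}\to N_{C/\bP^a}\to0,\label{eq:proj}\\
0\to N_{d,k}\to N_{C/\bP^r}\to\cO_D^{\,a}\to0.\label{eq:blow}
\end{gather}
Sequence \eqref{eq:proj} is considered only when $a\ge2$. The two main theorems of \cite{CL} on normal bundles follow from Theorem \ref{thm:formula} by arithmetic.

\begin{theorem}[{\cite[Theorem 1.4.2]{CL}}]\label{thm:not2}
Let $\charac(\bK)\ne2$, and assume that $(d,k)$ is non-degenerate, that is, $d\ge r$ and $e\ge a$. Then $N_{d,k}$ is unbalanced if and only if $a\ge2$ and
\[
d<L_{r,s}(k):=\tfrac12\Big((r-s)(k-1)+4+(r-s-2)\Big\lceil\frac k{s+1}\Big\rceil\Big).
\]
When this happens, \eqref{eq:proj} splits.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4.3 and 6.0.1]{CL}}]\label{thm:char2}
Let $\charac(\bK)=2$.
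\begin{enumerate}
\item[(a)] If some balanced bundle can replace $N_{d,k}$ in both \eqref{eq:proj} and \eqref{eq:blow}, then $N_{d,k}$ is balanced.
\item[(b)] Let $\ell\in[0,r-2]$ be the residue of $d-1$ modulo $r-1$. If $a\ge2$, write $e-1=(a-1)q+\epsilon$ with $0\le\epsilon<a-1$. Then $N_{d,k}$ is balanced if and only if both of the following hold:
\begin{enumerate}
\item[(i)] either $\ell=0$, or $\ell\le ak$ and $r-1-\ell\le sk$;
\item[(ii)] either $a=1$, or $(s+1)(2q+1)\ge(s+2)k+\epsilon$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Tangent bundles}

For every $a\ge1$, the projection also gives
\begin{equation}\label{eq:projT}
0\to T_{\rel}\to T_{d,k}\to T_{\bP^a}|_C\to0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5.1]{CL}}]\label{thm:tangent}
In any characteristic, $T_{d,k}$ is unbalanced if and only if
\[
d<L^t_{r,s}(k):=(r-s)(k-1)+(r-s-1)\Big\lceil\frac k{s+1}\Big\rceil+1.
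\]
When this happens, \eqref{eq:projT} splits.
\end{theorem}

\subsection{Methods}

The inequality $\ge$ in \eqref{eq:formula} is the easy one. It expresses the obstructions found in \cite[\S3]{CL}, together with the Frobenius obstruction of \cite{CLV22,LV}. In \cite{CL} the converse is proved by degenerating to nodal curves and modifying their normal bundles, with several separate inductions depending on the characteristic and on the range of $(d,k)$.

We instead test the equations of the conormal bundle on a graph $t\mapsto(1,t,G(t))$, where $G$ is a vector of rational functions with simple poles. A pole at $p$ with residue $v$ forces a polynomial $\Psi\cdot v$ to have a double zero at $p$. A short lemma shows that general conditions of this kind behave as expected unless a differential equation $\Psi'=c\Psi$ has many solutions. Comparing degrees leaves only two possibilities for $c$, and these account for the special terms in \eqref{eq:formula}.

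Several ingredients have precedents. Normal bundles are computed from polynomial relations in \cite{Sac,CR}. Cox coordinates are used by Iwasaki \cite{Iwa}, who recovers numerical conditions for unbalancedness from \cite{CL} in a toric setting, and by So \cite{So} for the restricted tangent bundle of a given curve. A pole of $G$ is the algebraic counterpart of a one-secant line in \cite{ALY,LV,CLV24}, and the double zero corresponds to the modification along $2p$ used there. Lemma \ref{lem:double} is in the spirit of Lov\'asz's theorem on independent lines \cite{Lov}. No result of these papers, or of \cite{CL}, is used in our proofs.

\subsection{Plan of paper}

We set up coordinates in \S\ref{sec:prelim}. The two inequalities of Theorem \ref{thm:formula} are proved in \S\ref{sec:lower} and \S\ref{sec:upper}. Theorems \ref{thm:not2} and \ref{thm:char2} are deduced in \S\ref{sec:balanced}, and Theorem \ref{thm:tangent} is proved in \S\ref{sec:tangent}. In \S\ref{sec:interpolation} we recover the application to interpolation. The enumerative results in the appendix of \cite{CL} are a separate matter, and we do not treat them.

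\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates}

The variety $X$ is the quotient of
\[
\{(w,x,y)\in\bA^1\times\bA^{a+1}\times\bA^{s+1}: x\ne0,\ (w,y)\ne0\}
\]
by the free action $(\lambda,\mu)\cdot(w,x,y)=(\mu w,\lambda x,\lambda\mu y)$ of $\mathbb G_m^2$. In these coordinates $\beta=[wx:y]$, $\pi=[x]$ and $E=\{w=0\}$.

Let $t$ be an affine coordinate on $C$, and let primes denote $d/dt$. By a \emph{triple} we mean $f=(w,x,y)$, where $w,x,y$ have polynomial entries of degrees at most $k,e,d$ respectively. Triples form a vector space. A dense open subset of it defines maps of degree $(d,k)$, and every such map arises in this way. The splitting types we study are constant on a smaller dense open subset, so we may compute one twist at a time.

A cotangent vector of $X$ is a covector $\gamma\,dw+A\cdot dx+B\cdot dy$ that kills the orbit directions $(0,x,y)$ and $(w,0,y)$. This is the toric Euler sequence. Accordingly, for any triple $f$, let $R_m(f)$ be the space of $(\gamma,A,B)$ with polynomial entries such that
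\[
\deg\gamma\le m+e-k,\qquad\deg A\le m,\qquad\deg B\le m-k,
\]
and
\begin{equation}\label{eq:R}
\gamma w=A\cdot x=-B\cdot y.
\end{equation}
Let $S_m(f)\subset R_m(f)$ be the subspace on which, in addition,
\begin{equation}\label{eq:S}
\gamma w'+A\cdot x'+B\cdot y'=0.
\end{equation}
If $f$ is an unramified map, then
\[
R_m(f)=H^0(f^*T_X^\vee(e+m)),\qquad S_m(f)=H^0(N_{C/X}^\vee(e+m)).
\]
Both spaces vanish for $m<0$, provided $w\neq0$.

The equations \eqref{eq:R} and \eqref{eq:S} are bilinear, so $\dim R_m(f)$ and $\dim S_m(f)$ are upper semicontinuous on the space of \emph{all} triples. To bound their general values from above we may therefore use any triple, even one with base points.

\subsection{Unramifiedness}

\begin{lemma}
For general $f$, the maps $f$ and $\beta\circ f$ are unramified. So is $\pi\circ f$ if $a\ge2$.
\end{lemma}

\begin{proof}
Fix $w$ with $k$ distinct roots. At a root of $w$, the vector $wx$ vanishes to order exactly one and $y\neq0$, so $\beta\circ f$ is unramified there. At any other point of $C$, the first-order jet of $(wx,y)$ can be prescribed freely, because $e\ge1$. Ramification at that point is thus a condition of codimension $r\ge2$ on $(x,y)$. As $C$ has dimension one, a general $\beta\circ f$ is unramified, and hence so is $f$. The same count applies to $\pi\circ f$, with $a$ in place of $r$.
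\end{proof}

This justifies \eqref{eq:proj}. It also gives \eqref{eq:blow}, since near $E$ the map $\beta$ has the form $(w,\xi,\eta)\mapsto(w,w\xi,\eta)$ with $\xi\in\bA^a$, so that the cokernel of $d\beta$ is locally $\cO_E^{\,a}$.

\subsection{The relative tangent bundle}\label{sec:Trel}

Put
\[
\theta(m)=(s+1)(m+1-k)-k,\qquad\kappa=k-1+\Big\lceil\frac k{s+1}\Big\rceil,
\]
so that
\begin{equation}\label{eq:kappa}
\theta(m)<0\iff m+1\le\kappa.
\end{equation}
In all our test triples, $w$ will be a fixed monic polynomial with $k$ distinct roots. We factor it as $w=w_0\cdots w_s$, with monic factors whose degrees $k_0,\dots,k_s$ differ by at most one. Define
\[
V_m=\bigoplus_{j=0}^s\{\psi\in\bK[t]:\ \deg\psi\le m,\ \ ww_j\mid\psi\}.
\]
The integers $m+1-k-k_j$ are either all $\ge0$ or all $\le0$. Therefore
\[
\dim V_m=\sum_j(m+1-k-k_j)_+=\theta(m)_+.
\]

\begin{lemma}\label{lem:Trel}
For general $f$, the bundle $T_{\rel}$ is balanced, and every summand of $T_{\rel}(-e)$ has degree at least $\kappa$.
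\end{lemma}

\begin{proof}
The bundle $T_{\rel}$ has rank $s+1$ and degree $(s+1)d+k$, so $\chi(T_{\rel}^\vee(e+m))=\theta(m)$. The sections of $T_{\rel}^\vee(e+m)$ are the pairs $(\gamma,B)$, with degrees bounded as above, such that $\gamma w+B\cdot y=0$. For $y=(w/w_0,\dots,w/w_s)$, this equation forces $wB\in V_m$, and $B$ determines $\gamma$. By semicontinuity, $h^0(T_{\rel}^\vee(e+m))\le\theta(m)_+$ for general $f$. Hence $T_{\rel}$ is balanced. Finally, $T_{\rel}(-e)$ has slope $k+\frac k{s+1}\ge\kappa$.
\end{proof}

\section{Obstructions to balancedness}\label{sec:lower}

\subsection{Curves in projective space}

\begin{lemma}\label{lem:Pr}
If $g\colon C\to\bP^r$ is unramified of degree $d$ and $r\ge2$, then $h^0(N_g^\vee(d+m))\ge\phi_{r,d}(m)$.
\end{lemma}

\begin{proof}
Riemann--Roch gives $\chi(N_g^\vee(d+m))=(r-1)(m+1)-2(d-1)$. It remains to treat special $m=2\nu$. View $g$ as a vector of polynomials. Sections of $N_g^\vee(d+m)$ are vectors $\Phi$ of $r+1$ polynomials of degree at most $m$ with $\Phi\cdot g=\Phi\cdot g'=0$. Take the entries of $\Phi$ in the span of $1,t^2,\dots,t^{2\nu}$. Then $\Phi'=0$, so the second equation follows from the first. The first amounts to $2\nu+d+1$ linear conditions on $(r+1)(\nu+1)$ unknowns. This leaves at least $(r-1)(\nu+1)-(d-1)$ independent solutions.
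\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $f$ be general, and let $\cE$ be a bundle that can replace $N_{d,k}$ in \eqref{eq:proj} and \eqref{eq:blow}. Then $h^0(\cE^\vee(e+m))$ is at least the right side of \eqref{eq:formula}.
\end{proposition}

\begin{proof}
The two sequences give inclusions
\[
N_{C/\bP^a}^\vee\subset\cE^\vee,\qquad N_{C/\bP^r}^\vee\subset\cE^\vee\subset N_{C/\bP^r}^\vee(D),
\]
of which the last has colength $(r-1)k-ak=sk$. Twist by $e+m$ and apply Lemma \ref{lem:Pr}. The three inclusions yield the three terms of \eqref{eq:formula}, in order. If $a=1$, the first inclusion is not needed, since $\phi_{1,e}=0$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{General double zeros}

Let $U$ be the space of global sections of a coherent subsheaf of $\cO(m)^{\oplus M}$. We regard its elements as vectors of $M$ polynomials. For $c\in\bK(t)$, put
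\[
U^c=\{\Psi\in U:\Psi'=c\Psi\}.
\]
For an $n$-tuple $z$ of pairs $(p_i,v_i)\in\bA^1\times\bA^M$, put
\[
U(z)=\{\Psi\in U:\ \Psi(p_i)\cdot v_i=\Psi'(p_i)\cdot v_i=0\text{ for all }i\}.
\]
Note that a general condition $\Psi(p)\cdot v=0$ lowers the dimension of any given nonzero subspace of $U$ by one.

\begin{lemma}\label{lem:double}
For a general $n$-tuple $z$,
\[
\dim U(z)\le\max\Big\{0,\ \ \dim U-2n,\ \ \max_c\,\dim U^c-n\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\delta_n$ be the minimum of $\dim U(z)$ over all $n$-tuples, and let $O$ be the dense open set where it is attained. The bound is trivial for $n=0$. It passes from $n$ to $n+1$ if $\delta_{n+1}=0$ or $\delta_{n+1}\le\delta_n-2$. We may therefore assume that $\delta_{n+1}=\delta_n-1>0$.

Let $z\in O$. For every further pair $(p,v)$, the two new conditions are dependent on $U(z)$. Hence, for all $\Psi_1,\Psi_2\in U(z)$,
\begin{equation}\label{eq:wronskian}
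(\Psi_1\cdot v)(\Psi_2'\cdot v)=(\Psi_2\cdot v)(\Psi_1'\cdot v)\quad\text{in }\bK[t,v].
\end{equation}
The conditions defining $U(z)$ say that $\Psi\cdot v_i$ has a double zero at $p_i$. So $U(z)$ is again the space of sections of a subsheaf of $\cO(m)^{\oplus M}$. This subsheaf has no summand of positive degree, because \eqref{eq:wronskian} fails for a nonzero pair $\Psi,t\Psi$. Since $\delta_n\ge2$, it follows that $U(z)$ contains elements $\Psi_1,\Psi_2$ that are independent over $\bK(t)$.

The linear forms $\Psi_1\cdot v$ and $\Psi_2\cdot v$ are then coprime in $\bK(t)[v]$. By \eqref{eq:wronskian}, we get $\Psi_1'=c\Psi_1$ for some $c=c(z)\in\bK(t)$. Applying \eqref{eq:wronskian} to $\Psi_1$ and an arbitrary element of $U(z)$ gives $U(z)\subset U^{c(z)}$.

We claim that $c(z)$ does not depend on $z\in O$. If $z,\tilde z\in O$ differ in only one pair, then $U(z)\cap U(\tilde z)$ has dimension at least $\delta_{n+1}>0$, and a nonzero element of it shows that $c(z)=c(\tilde z)$. Any two tuples in $O$ can be changed into the same general tuple, one pair at a time, without leaving $O$. This proves the claim.

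Thus $U(z)$ lies in a fixed space $U^c$. For general $z$, the conditions $\Psi(p_i)\cdot v_i=0$ alone cut $U^c$ down to dimension $(\dim U^c-n)_+$. Hence $\delta_n\le\dim U^c-n$, and so $\delta_{n+1}\le\dim U^c-(n+1)$.
\end{proof}

\subsection{A test curve}

For the rest of this section, let $m\ge0$, $n=e-1$, and
\[
U=\{\psi\in\bK[t]:\deg\psi\le m\}^{\oplus(a-1)}\oplus V_m.
\]
This is the space of sections of a direct sum of $r-1$ subsheaves of $\cO(m)$.

\begin{construction}\label{con}
Let $z$ be a general $n$-tuple of pairs $(p_i,v_i)\in\bA^1\times\bA^{r-1}$. Set $P=\prod_i(t-p_i)$ and
\[
G=\Big(\underbrace{0,\dots,0}_{a-1},\frac{w_0'}{w_0},\dots,\frac{w_s'}{w_s}\Big)+\sum_{i=1}^{n}\frac{v_i}{t-p_i}.
\]
Define $f=(w,x,y)$ by $(x,y/w)=P\cdot(1,t,G)$. Then $x$ and $y$ have polynomial entries of degrees at most $e$ and $d$, so $f$ is a triple.
\end{construction}

\begin{lemma}\label{lem:test}
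For this triple, $S_m(f)$ injects into $U(z)$.
\end{lemma}

\begin{proof}
Let $(\gamma,A,B)\in S_m(f)$. By \eqref{eq:R} and \eqref{eq:S}, the vector $(A,wB)$ is orthogonal to $(x,y/w)$ and to its derivative. It is therefore orthogonal to $(1,t,G)$ and $(0,1,G')$. Writing $(A,wB)=(A_0,A_1,\Psi)$, we obtain
\[
A_1=-\Psi\cdot G',\qquad A_0=-tA_1-\Psi\cdot G,\qquad\gamma=-B\cdot y/w.
\]
So $\Psi$ determines $(\gamma,A,B)$, and $\Psi\cdot G'$ is a polynomial.

The polar part of $G'$ at $p_i$ is $-v_i/(t-p_i)^2$, so $\Psi\cdot v_i$ has a double zero at $p_i$. At a root of $w_j$, the residue of $G$ is a coordinate vector, and the same reasoning shows that $wB_j$ has a double zero there. Thus $w_j\mid B_j$ for all $j$, and $\Psi\in U(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

By Proposition \ref{prop:lower}, semicontinuity, and Lemmas \ref{lem:double} and \ref{lem:test}, it suffices to bound $\dim U-2n$ and each $\dim U^c-n$ by the right side of \eqref{eq:formula}. The first bound holds because
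\begin{align*}
\dim U-2n&=(a-1)(m+1)-2(e-1)+\theta(m)_+\\
&=\max\big\{(a-1)(m+1)-2(e-1),\ \ (r-1)(m+1)-2(d-1)-sk\big\}.
\end{align*}
For the second, we may assume that $\dim U^c-n$ exceeds both $0$ and $\dim U-2n$. Adding these two inequalities of integers gives
\begin{equation}\label{eq:half}
2\dim U^c\ge\dim U+2.
\end{equation}

Each of the $r-1$ summands $W$ of $U$ consists of the multiples of degree at most $m$ of a polynomial $g$, equal to $1$ or to some $ww_j$. The space $U^c$ is the direct sum of the corresponding spaces $W^c$.

The degrees occurring in $W$ are the consecutive integers from $\deg g$ to $m$, and exactly $\dim W^c$ of them occur in $W^c$. A ratio of nonzero elements of $W^c$ has derivative zero, so the degrees occurring in $W^c$ differ by multiples of $\charac(\bK)$. It follows that $2\dim W^c\le\dim W+1$. Equality requires that $\dim W=1$, or that $\charac(\bK)=2$ and $\dim W$ is odd. It also requires that the lowest degree, $\deg g$, occurs in $W^c$.

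By \eqref{eq:half}, equality holds for at least two summands. For each of these two,
\[
m-\deg g\ \text{ is special}\qquad\text{and}\qquad c=g'/g.
\]
Below we use that, when $2\nu$ is special, the polynomials of degree at most $2\nu$ with derivative zero are spanned by $1,t^2,\dots,t^{2\nu}$.

\smallskip
\emph{Case 1: one of the two summands has $g=1$.} Then $c=0$, and $m=2\nu$ is special. On the span of $1,t^2,\dots,t^{2\nu}$, vanishing at the $k$ roots of $w$ imposes $\min(k,\nu+1)$ conditions. Indeed, either $\nu=0$, or $\charac(\bK)=2$ and the roots have distinct squares. Hence
\begin{align*}
\dim U^c-n&\le(a-1)(\nu+1)+(s+1)(\nu+1-k)_+-(e-1)\\
&=\max\big\{(a-1)(\nu+1)-(e-1),\ \ (r-1)(\nu+1)-(d-1)-sk\big\}\\
&\le\max\big\{\phi_{a,e}(m),\ \phi_{r,d}(m)-sk\big\}.
\end{align*}

\emph{Case 2: the two summands have $g=ww_i$ and $g=ww_j$, with $i\ne j$.} Then $w_i/w_j$ has derivative zero. Its zeros and poles in $\bA^1$ are simple, so there are none, and $w_i=w_j=1$. Therefore $c=w'/w$, the integer $m-k=2\nu$ is special, and all of $k_0,\dots,k_s$ are at most $1$.

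If $\psi$ is an entry of an element of $U^c$, then $\psi/w$ has derivative zero and at worst simple poles in $\bA^1$. So it is a polynomial, and it lies in the span of $1,t^2,\dots,t^{2\nu}$. For $k$ of the entries, it must also vanish at a prescribed point. Hence
\[
\dim U^c-n\le(r-1)(\nu+1)-k-(e-1)\le\phi_{r,d}(m-k).
\]
This completes the proof. \qed

\section{Balancedness of normal bundles}\label{sec:balanced}

Put
\[
\bar\chi(m)=(a-1)(m+1)-2(e-1),\qquad\chi(m)=(r-1)(m+1)-2(d-1)-sk.
\]
Then $\chi(m)=\bar\chi(m)+\theta(m)$ is the Euler characteristic of $N_{d,k}^\vee(e+m)$. So $N_{d,k}$ is balanced exactly when no term on the right of \eqref{eq:formula} ever exceeds $\chi(m)_+$. The Riemann--Roch entries of $\phi_{r,d}(m-k)$ and $\phi_{r,d}(m)-sk$ are $\chi(m)-ak$ and $\chi(m)$, which never do. What remains is $\bar\chi(m)$, together with three terms for each special $2\nu$:
\[
\eta_\nu\ \text{ at }m=2\nu,\qquad\xi_\nu\ \text{ at }m=2\nu+k,\qquad\xi_\nu-sk\ \text{ at }m=2\nu.
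\]
Here $\eta_\nu=(a-1)(\nu+1)-(e-1)$ and $\xi_\nu=(r-1)(\nu+1)-(d-1)$.

\subsection{Characteristic not 2}

\begin{proof}[Proof of Theorem \ref{thm:not2}]
Only $\nu=0$ occurs, and non-degeneracy says that $\eta_0=a-e$ and $\xi_0=r-d$ are at most $0$. So $N_{d,k}$ is unbalanced if and only if some $m$ has $\bar\chi(m)>0$ and $\theta(m)<0$. By \eqref{eq:kappa}, this means that
\[
(a-1)\kappa>2(e-1).
\]
This inequality is impossible for $a=1$, and it rearranges to $d<L_{r,s}(k)$.

Suppose that it holds. The map $\pi\circ f$ is general of degree $e\ge a$, so $N_{C/\bP^a}$ is balanced by the case $k=0$ of what we have just shown. The slope of $N_{C/\bP^a}(-e)$ is $2(e-1)/(a-1)<\kappa$, so its summands have degree at most $\kappa$. By Lemma \ref{lem:Trel}, $\Ext^1(N_{C/\bP^a},T_{\rel})=0$.
\end{proof}

\subsection{Characteristic 2}

\begin{proof}[Proof of Theorem \ref{thm:char2}]
(a) Let $\cE$ be such a balanced bundle. It has the same rank and degree as $N_{d,k}$. By Proposition \ref{prop:lower} and Theorem \ref{thm:formula},
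\[
\chi(m)_+=h^0(\cE^\vee(e+m))\ge h^0(N_{d,k}^\vee(e+m))
\]
for all $m$. So $N_{d,k}$ is balanced.

(b) We have $\chi(2\nu+k)=2\xi_\nu-(r-1)+ak$ and $\chi(2\nu)=2\xi_\nu-(r-1)-sk$. Therefore
\begin{align*}
\xi_\nu>\chi(2\nu+k)_+&\iff0<\xi_\nu<r-1-ak,\\
\xi_\nu-sk>\chi(2\nu)_+&\iff sk<\xi_\nu<r-1.
\end{align*}
Some $\xi_\nu$ lies strictly between $0$ and $r-1$ exactly when $\ell\ne0$, and it then equals $r-1-\ell$. So (i) says precisely that neither inequality ever holds.

If $a=1$, then $\eta_\nu$ and $\bar\chi(m)$ are never positive. Let $a\ge2$. Then $\eta_\nu>0$ if and only if $\nu\ge q$. The difference
\[
\chi(2\nu)-\eta_\nu=\eta_\nu-(a-1)+\theta(2\nu)
\]
increases with $\nu$, and equals $\theta(2q)-\epsilon$ at $\nu=q$. So no $\eta_\nu$ exceeds $\chi(2\nu)_+$ if and only if $\theta(2q)\ge\epsilon$, which is (ii). Finally, (ii) also controls $\bar\chi$. If $\bar\chi(m)>0$, then $m\ge2q$, so $\theta(m)\ge0$ and $\bar\chi(m)\le\chi(m)$.
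\end{proof}

\begin{remark}
Condition (ii) is stated in \cite[Theorem 6.0.1]{CL} in two cases. For $\epsilon=0$, our inequality is equivalent to $d\ge L_{r,s}(k)$, by \eqref{eq:kappa}. For $\epsilon>0$, substituting $d=k+1+(a-1)q+\epsilon$ turns it into the second of the two inequalities required there. It implies the first, which reads $(s+2)k<(s+1)(2q+1)$.
\end{remark}

\section{Tangent bundles}\label{sec:tangent}

For tangent bundles the double zeros become simple zeros, and Lemma \ref{lem:double} is not needed.

\begin{proposition}\label{prop:tangent}
For general $f$ and all $m\in\bZ$,
\[
h^0(T_{d,k}^\vee(e+m))=\big(a(m+1)-e+\theta(m)_+\big)_+.
\]
\end{proposition}

\begin{proof}
The bundle $T_{d,k}^\vee(e+m)$ has Euler characteristic $a(m+1)-e+\theta(m)$. Its subbundle $T_{\bP^a}^\vee|_C(e+m)$ has Euler characteristic $a(m+1)-e$. This gives the inequality $\ge$.

For the converse, let $m\ge0$. Define $P$ and $G$ as in Construction \ref{con}, but with $a$ initial zeros and with $e$ general pairs $(p_i,v_i)\in\bA^1\times\bA^r$. Define the triple $f$ by $(x,y/w)=P\cdot(1,G)$.

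Given $(\gamma,A,B)\in R_m(f)$, write $(A,wB)=(A_0,\Psi)$. By \eqref{eq:R}, we have $A_0=-\Psi\cdot G$. So $\Psi$ determines $(\gamma,A,B)$, and $\Psi(p_i)\cdot v_i=0$ for all $i$. At a root of $w_j$, the only nonzero entry of $y$ is $y_j$. Since $w\mid B\cdot y$, it follows that $w_j\mid B_j$, that is, $wB\in V_m$. Thus $\Psi$ lies in a fixed space of dimension $a(m+1)+\theta(m)_+$ and satisfies $e$ general conditions $\Psi(p_i)\cdot v_i=0$. The inequality $\le$ follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
By Proposition \ref{prop:tangent}, $T_{d,k}$ is unbalanced if and only if some $m$ has $a(m+1)>e$ and $\theta(m)<0$. By \eqref{eq:kappa}, this means that $a\kappa>e$, which rearranges to $d<L^t_{r,s}(k)$.

Suppose that $a\kappa>e$. The bundle $T_{\bP^a}|_C(-e)$ is balanced, by the case $k=0$ if $a\ge2$ and trivially if $a=1$. Its slope is $e/a<\kappa$. Lemma \ref{lem:Trel} now gives $\Ext^1(T_{\bP^a}|_C,T_{\rel})=0$.
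\end{proof}

\section{Interpolation revisited}\label{sec:interpolation}

We finish with the answer to \cite[Question 1.1.1]{CL}. In \cite[\S5.4]{CL}, independence of the characteristic is obtained from a space of logarithmic stable maps. We use the tropical counterpart of that argument, which rests on three standard facts. Let $Y$ be an irreducible closed subvariety of a torus over $\bK$, with the trivial valuation.
\begin{itemize}
\item We have $\dim\trop(Y)=\dim Y$ \cite[Theorem 3.3.5]{MS}.
\item If $\varphi$ is a monomial map of tori, then $\trop(\overline{\varphi(Y)})$ is the image of $\trop(Y)$ under the exponent matrix of $\varphi$ \cite[Corollary 3.2.13]{MS}.
\item If $Y$ is the part of a linear subspace lying in the torus, then $\trop(Y)$ depends only on the matroid of that subspace \cite[Proposition 4.1.6]{MS}.
\end{itemize}

\begin{corollary}
Let $n\ge1$ and $m=n-2-e$. The following hold in any characteristic.
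\begin{enumerate}
\item[(a)] Some map of degree $(d,k)$ passes through $n$ general points of $X$ if and only if the right side of \eqref{eq:formula}, computed as in characteristic $0$, is zero.
\item[(b)] Some map of degree $(d,k)$ sends $n$ general points of $C$ to $n$ general points of $X$ if and only if $a(m+1)+\theta(m)_+\le e$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two statements concern the dominance of the maps that send $(f,p_1,\dots,p_n)$ to $(f(p_i))_i$ and to $(p_i,f(p_i))_i$.

In characteristic $0$, dominance is equivalent to surjectivity of the differential at a general point. Our formulas show that $H^1(N_{d,k})=H^1(T_{d,k})=0$. So surjectivity means that $H^1(N_{d,k}(-n))=0$ in (a), and that $H^1(T_{d,k}(-n))=0$ in (b). Now apply Serre duality, Theorem \ref{thm:formula} and Proposition \ref{prop:tangent}.

It remains to see that dominance does not depend on $\bK$. Factor each entry of a general triple as $\lambda\prod(t-\alpha)$, and take all the $\lambda$, $\alpha$ and $p_i$ as parameters. The linear forms $\lambda$, $p_i$ and $p_i-\alpha$ embed a dense open subset of the parameter space in a torus, as the part $Y$ of a linear subspace. The matroid of these forms is graphic, so it is the same over every field. The points $p_i$, and the torus coordinates $x_j/x_0$ and $y_j/(wx_0)$ of the points $f(p_i)$, are Laurent monomials in these forms, with exponents independent of $\bK$. By the three facts above, the dimensions of the images of both maps are independent of $\bK$.
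\end{proof}

\end{document}
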